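\documentclass[prb,twocolumn,amsmath]{revtex4}
\usepackage{amssymb}
\newcommand{\He}{$^3$He}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\en}{\varepsilon_n}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Quantum Exchange Scattering and the A$_1$-A$_2$ Splitting of Superfluid \He\ in Aerogel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solid \He\ that coats aerogel scatters quasiparticles magnetically and changes the $A_1$-$A_2$ splitting. The existing theory of this effect is first order in the liquid-solid exchange and replaces the solid spins by their mean polarization. We treat independent quantum spins to all orders in the exchange and in the potential scattering. For antiferromagnetically coupled spin-1/2 centers we prove that the pair-breaking strengths for $\uparrow\uparrow$ and $\downarrow\downarrow$ pairs differ by at most a factor $e^{2h}$, where $h=\mu B/k_BT$, and that the exchange splitting is limited by the reduction of the Curie constant. For weak pair breaking and $h\le1$, the nonlinear part of the exchange shift is at most $h-\tanh h$ times the zero-field suppression of $T_c$. Thus no coupling strength gives a splitting with the size and early saturation inferred from experiments in nematic aerogel. We also obtain the rates in closed form at second order. They contain a term even in the field, caused by the freezing of spin flips. With this term the \emph{upper} transition can appear to saturate early, and the reported curve is reproduced to about $2\,\mu$K.
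\end{abstract}
\maketitle

The splitting of the superfluid transition of pure \He\ in aerogel has now been studied over a wide range of magnetic fields. In silica aerogel none was resolved below $8$\,kG,\cite{ger02} while above $70$\,kG it grows at nearly the bulk rate.\cite{cho04} The intermediate range has been explored in nematic aerogel.\cite{dmi23,dmi25,dmi26} There the upper transition is a nonlinear function of field, as expected. However, at $15.4$\,bar it becomes linear at a field almost six times smaller than predicted.

In bulk \He, particle-hole asymmetry separates the instability temperatures of $\uparrow\uparrow$ ($+$) and $\downarrow\downarrow$ ($-$) pairs, $T_{c0}^\pm=T_{c0}\pm\lambda B$.\cite{amb73} In aerogel the adsorbed solid \He\ provides a second mechanism, which was analyzed by Sauls and Sharma\cite{sau03} and by Baramidze and Kharadze.\cite{bar04} Potential and exchange scattering interfere when the solid is polarized. To first order in the exchange coupling $J$, and for a paramagnetic solid, this gives
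\be\label{old}
T_c^\pm=T_c\pm\left(\bar\lambda B-\Theta_\infty\tanh h\right),\qquad h=\mu B/T ,
\ee
with $\Theta_\infty\propto J$. We set $\hbar=k_B=1$, so that $\mu=77.8\,\mu$K/kG, and $+$ denotes the spin favored by the field. The fits at $15.4$\,bar require $\tanh h$ to be replaced by $\tanh\kappa h$ with $\kappa\approx5.5$.\cite{dmi26}

Later theory has added anisotropic exchange scattering at low field\cite{min18} and spatial correlations of the solid magnetization.\cite{mik25} The correlations have been proposed as the cause of the discrepancy. For singlet superconductors, the freezing of spin flips by a field is known in the Born approximation.\cite{kha05,sel26} Kondo pair breaking in zero field has been treated by approximate resummations.\cite{mul71,bor94} None of these works tells us what independent quantum spins can do to the splitting beyond first order in $J$. The question matters because, as we show below, the coupling needed to affect the splitting is not very small.

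Here we answer it within the homogeneous scattering model.\cite{thu98} We first express the pair breaking, at any coupling, as a positive average over a fluctuating phase shift. This leads to the bounds (\ref{harnack}), (\ref{slope}) and (\ref{cubic}), which are our main results. We then calculate the full field dependence at second order and compare with experiment.

As in Ref.~\onlinecite{sau03}, the centers are independent, point-like and randomly placed with density $n_s$. We use weak-coupling pairing theory and neglect corrections of order $T_c/E_f$ and $1/p_f\ell$ to the impurity terms. We describe a center by an orbital $d_\pm$, with occupations $n_\pm$, coupled to a flat continuum through the hybridization $-iW\sgn\varepsilon$. Two choices of the local Hamiltonian are of interest,
\begin{align}
H_{\rm A}&=e\,(n_++n_-)+Un_+n_- ,\label{HA}\\
H_{\rm K}&=\pi N_fW\left[u_0(n_++n_-)+J\,{\bf S}\cdot d^\dagger\boldsymbol\sigma d\right],\label{HK}
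\end{align}
where $N_f$ is the single-spin density of states.

Model A is a surface atom that tunnels into the liquid, at a site that also has an arbitrary static phase shift $\delta_b$. In its local-moment regime it reduces to a spin $1/2$ with antiferromagnetic exchange and potential scattering,\cite{sch66} with any ratio of the Kondo temperature to $T$. Model K is the interaction $u_0+J{\bf S}\cdot\boldsymbol\sigma$ of Ref.~\onlinecite{sau03}, with $\bf S$ kept as an operator of any spin $S$ and with either sign of $J$. In this model $(\pi N_fW)^{1/2}d$ is the field of the liquid at the site. Its bare propagator is $-i\pi N_f\sgn\varepsilon/(1+|\varepsilon|/W)$, so $W\sim E_f$ is the cutoff.

In both models the Zeeman energy of the center is $-hT(Q_+-Q_-)$, where
\be
Q_\pm=n_\pm\pm S_z .
\ee
In model A we put ${\bf S}=0$. Both $Q_+$ and $Q_-$ commute with the local Hamiltonian. A Zeeman shift of the flat continuum has no effect. A static molecular field, such as the Weiss field of the solid, is included by reading $h$ as the total local field.

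Let $G_\pm$ be the exact propagator of the orbital. At the Matsubara energies $\en=(2n+1)\pi T$, $n\ge0$, the S-matrix $\cS=1-2\pi iN_ft$ and the rate $\Gamma=-n_s\,{\rm Im}\,t$ are
\begin{align}
\cS_\pm(i\en)&=e^{-2i\delta_b}\left[1-2iWG_\pm(i\en)\right],\\
\Gamma_\pm(\en)&=\tfrac12\Gamma_N\left[1-{\rm Re}\,\cS_\pm(i\en)\right],\label{rate}
\end{align}
where $\Gamma_N=n_s/\pi N_f$. For model K these hold with $\delta_b=\pi/2$, up to terms of order $\en/W$. Causality gives ${\rm Im}\,G^{-1}\ge W$. Hence $|\cS|\le1$ and $0\le\Gamma_\pm\le\Gamma_N$.

The two-particle vertex of a point-like center is independent of momentum, to all orders in the coupling. It therefore drops out of the gap equation for p-wave pairs. The real part of the self-energy disappears in the integration over the band energy $\xi$, since $\int d\xi\,|i\en-\xi-n_st|^{-2}=\pi/(\en+\Gamma)$. The instability temperatures $T=T_c^\pm$ thus solve
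\be\label{gap}
\ln\frac{T_{c0}^\pm}{T}=\cL_\pm\equiv2\pi T\sum_{n\ge0}\left[\frac1{\en}-\frac1{\en+\Gamma_\pm(\en)}\right].
\ee
The $A_1$ transition is the larger of $T_c^\pm$. In Ginzburg-Landau theory the $A_2$ transition lies below their mean by $\bar r_\beta|T_c^+-T_c^-|/2$, where $\bar r_\beta$ is the ratio of quartic coefficients used in Ref.~\onlinecite{sau03}. We do not recalculate that ratio.

To control $\cL_\pm$ without expanding in $J$ we use the imaginary-time paths of one center. These have non-negative weights.\cite{and69,yoo05} To see this, write the continuum for each spin as an open chain attached to $d_\pm$. Order the fermion modes as the reversed $+$ chain, $d_+$, $d_-$, and the $-$ chain. Every off-diagonal term then moves one fermion between neighboring modes, so no exchange signs arise. The hopping amplitudes can be made negative by rephasing the modes. The spin-flip amplitude can be made negative by a $\pi$ rotation of $\bf S$ about $z$. All terms in the expansion of the partition function are then non-negative.

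The field enters only through the time average $y$ of $Q_+-Q_-$ along the path:
\be\label{tilt}
\langle X\rangle_h=\frac{\langle Xe^{hy}\rangle_0}{D(h)},\qquad D(h)=\langle\cosh hy\rangle_0 .
\ee
Here $|y|\le Y$, with $Y=1$ in model A and $Y=2S+1$ in model K. The zero-field measure is invariant under spin reversal, which exchanges $Q_+$ with $Q_-$ and sends $y$ to $-y$. The polarization of the center is $P=\langle y\rangle_h$.

The rates can be written as path averages by a gauge transformation. We borrow from the theory of Lorentzian voltage pulses\cite{lev96} the fact that a Blaschke factor changes a Fermi sea by a single state. Related averages of phase factors have been used for Friedel oscillations.\cite{egg95} Put $z=e^{-2\pi iT\tau}$, and for complex $|a|<1$ define
\be
N_\pm(a)=T\int_0^{1/T}\!d\tau\,\frac{1-|a|^2}{|1-\bar az|^2}\,Q_\pm(\tau).
\ee
This is the harmonic extension of $Q_\pm$ into the unit disk, and $y=N_+(0)-N_-(0)$. If $e^{-i\phi(\tau)}=(z-a)/(1-\bar az)$, then $2\pi N_\pm=\int\dot\phi\,Q_\pm d\tau$.

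Consider $\langle e^{2\pi iN_\sigma(a)}\rangle_h$ for $\sigma=\pm$. Because $Q_\sigma$ commutes with the local Hamiltonian, the source $i\dot\phi Q_\sigma$ is removed by the rotation $e^{i\phi Q_\sigma}$. This has two effects. It leaves the boundary factor $e^{2\pi iQ_\sigma}=(-1)^{2S}$, and it replaces $d_\sigma$ by $e^{i\phi}d_\sigma$ in the hybridization.

The hybridization is $-iW(2\Pi-1)$, where $\Pi$ projects on the positive frequencies $z^{n+1/2}$. Multiplication by $e^{-i\phi}$ maps these functions onto the subspace of them that vanishes at $z=a$. Therefore
\be
e^{-i\phi}\Pi e^{i\phi}=\Pi-|k\rangle\langle k| ,\qquad k_n=\sqrt{1-|a|^2}\,\bar a^{\,n}.
\ee
The action gains the term $2iW\bar\eta\eta$, where $\eta=\sum_n\bar k_nd_{\sigma n}$ is a single Grassmann variable. Now $e^{-2iW\bar\eta\eta}=1-2iW\bar\eta\eta$ and $\langle\bar\eta\eta\rangle=\sum_n|k_n|^2G_\sigma(i\en)$. With $q=|a|^2$ we obtain
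\be\label{gen}
(1-q)\sum_{n\ge0}q^n\cS_\pm(i\en)=\left\langle e^{-2i\delta_\pm(a)}\right\rangle_h ,
\ee
where $\delta_\pm(a)=\delta_b+\pi[S-N_\pm(a)]$. By Eq.~(\ref{rate}), the same average of $\Gamma_\pm(\en)$ equals $\Gamma_N\langle\sin^2\delta_\pm(a)\rangle_h$. This is the static formula for the rate, with a phase shift that fluctuates.

For weak pair breaking, $\Gamma_\pm\ll\pi T$, Eq.~(\ref{gap}) gives the suppressions
\be\label{dilute}
\Delta_\pm\equiv T_{c0}^\pm-T_c^\pm=\frac2\pi\sum_{n\ge0}\frac{\Gamma_\pm(\en)}{(2n+1)^2}.
\ee
Since $(2n+1)^{-2}=\frac14\int_0^1dq\,q^{n-1/2}\ln(1/q)$, it follows in both models that
\be\label{main}
\Delta_\pm=\frac{\Gamma_N}{2\pi}\int_0^1\frac{\ln(1/q)\,dq}{\sqrt q\,(1-q)}\left\langle\sin^2\delta_\pm(\sqrt q)\right\rangle_h .
\ee
This expression holds to all orders in the exchange, and its integrand is non-negative on every path.

Stronger pair breaking requires more general weights than $q^n$. These can be handled in model A, where $0\le N_\pm\le1$. For a given path and spin, let $F(a)=\sum_kF_ka^k$ be the analytic, zero-free function with $\arg F=\pi N(a)$ and $|F(0)|=1$. Then ${\rm Im}\,F\ge0$ and $e^{2\pi iN}=F/\bar F$. Write $1/F=\sum_kR_ka^k$. Neither $F$ nor $1/F$ leaves a half-plane, so $|F_k|,|R_k|\le2$ and sums may be exchanged with averages.

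We average Eq.~(\ref{gen}) over $\arg a$ and compare powers of $q$. This gives $\cS(i\en)=e^{-2i\delta_b}\langle\sum_{k\le n}F_k\bar R_k\rangle_h$, and therefore
\begin{align}
\sum_{n<M}\cS(i\en)&=e^{-2i\delta_b}\Big\langle\sum_{k<M}(M-k)F_k\bar R_k\Big\rangle_h\nonumber\\
&=e^{-2i\delta_b}\left\langle{\rm tr}\,{\sf F}({\sf F}^\dagger)^{-1}\right\rangle_h .
\end{align}
Here ${\sf F}_{ij}=F_{i-j}$ is an $M\times M$ lower triangular Toeplitz matrix, whose inverse is $R_{i-j}$.

The matrix ${\sf F}({\sf F}^\dagger)^{-1}$ has unimodular eigenvalues. This is trivial for a constant path. For any other path, replace $F(a)$ by $F(ra)$ with $r<1$. Then $({\sf F}-{\sf F}^\dagger)/2i$ is the Toeplitz matrix of a positive function, and so is positive definite. An eigenvalue $\zeta$ satisfies ${\sf F}v=\zeta{\sf F}^\dagger v$ for some $v\neq0$. It is thus the ratio of $v^\dagger{\sf F}v$, which lies in the open upper half-plane, to its complex conjugate. Hence $\zeta_j=e^{2\pi iN_j}$ with $0<N_j<1$.

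The product of the eigenvalues is $(F_0/\bar F_0)^M$ for all $r$, and every $N_j$ equals $N(0)$ at $r=0$. By continuity, $\sum_jN_j=MN(0)$. Letting $r\to1$ we find
\be\label{partial}
\sum_{n<M}\Gamma_\pm(\en)=\Gamma_N\Big\langle\sum_{j=1}^M\sin^2(\delta_b-\pi N_{\pm,j})\Big\rangle_h ,
\ee
where the $N_{\pm,j}$ lie in $[0,1]$ and have mean $N_\pm(0)$.

Any non-increasing summable sequence $w_n\ge0$ is a positive combination of such partial sums. Thus
\be\label{rep}
\Gamma_\pm[w]\equiv\frac{\sum_nw_n\Gamma_\pm(\en)}{\sum_nw_n}=\langle\gamma_\pm\rangle_h,\qquad0\le\gamma_\pm\le\Gamma_N .
\ee
The path functionals $\gamma_\pm$ do not depend on $h$ at fixed $w$, and spin reversal exchanges them. Equation (\ref{rep}) holds for all such $w$ in model A. By Eq.~(\ref{main}) it holds for $w_n=(2n+1)^{-2}$ in both models.

The first bound limits the size of the splitting. Spin reversal gives $\Gamma_\pm[w]=\langle\gamma_+e^{\pm hy}\rangle_0/D$. Since $\gamma_+\ge0$ and $|y|\le Y$,
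\be\label{ratio}
\Gamma_\pm[w]\le e^{2Yh}\,\Gamma_\mp[w].
\ee
For weak pair breaking this reads $|\Delta_+-\Delta_-|\le(\Delta_++\Delta_-)\tanh Yh$.

In model A the result extends to the full nonlinear sum in Eq.~(\ref{gap}), provided $\Gamma_N\le2\pi T$. The parameters of Ref.~\onlinecite{sau03} at high pressure give $\Gamma_N\approx0.24\,\pi T_c$, well within this range. The condition makes $\en+\Gamma_-(\en)$ non-decreasing in $n$, so $w_n=2\pi T/[\en+\Gamma_-(\en)]^2$ is an allowed weight. Each term of $\cL$ is concave in its rate, and therefore
\begin{align}
\cL_+-\cL_-&\le\sum_nw_n(\Gamma_+-\Gamma_-)\nonumber\\
&\le(e^{2h}-1)\sum_nw_n\Gamma_-\le(e^{2h}-1)\cL_- .
\end{align}
The same holds with the spins exchanged. At every temperature in this range, and for every field and coupling,
\be\label{harnack}
e^{-2h}\le\cL_+/\cL_-\le e^{2h}.
\ee

The second bound ties the splitting to the magnetization of the centers. Take a path of model A with $y\ge0$, and use
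\[
|e^{2\pi iN_{+,j}}-1|\le2\pi(1-N_{+,j}),\quad|e^{2\pi iN_{-,j}}-1|\le2\pi N_{-,j}.
\]
The means of the $N_{\pm,j}$ are $N_\pm(0)$, so $|\gamma_+-\gamma_-|\le\pi\Gamma_N(1-|y|)$. The case $y<0$ follows by spin reversal.

Any functional $X$ that is odd under reversal obeys $\langle X\rangle_h=\langle X\tanh hy\rangle_h$. Applying this to $\gamma_+-\gamma_-$ and to $y$, we get
\[
|\Gamma_+[w]-\Gamma_-[w]|\le\pi\Gamma_N\left(\langle\tanh h|y|\rangle_h-P\right).
\]
The average on the right is at most $\tanh h$. Its square is at most $\langle hy\tanh hy\rangle_h=hP$. Hence
\be\label{curie}
|\Gamma_+[w]-\Gamma_-[w]|\le\pi\Gamma_N\left[\min(\tanh h,\sqrt{hP})-P\right].
\ee

At low field $P=Ch$, where $C\le1$ is the Curie constant of a center in units of its free-spin value. Linearizing Eq.~(\ref{gap}) gives $T_c^\pm=T_c\pm(\bar\lambda+\lambda_J)B$, with
\be\label{lin}
\bar\lambda=\frac{\lambda T_c/T_{c0}}{1+T\partial_T\cL},\qquad\lambda_J=-\frac{\mu\,\partial_h\cL_+}{1+T\partial_T\cL},
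\ee
where the derivatives are taken at $h=0$ and $T=T_c$. The denominator, which contains any Kondo temperature dependence, cancels in the ratio. We bound $\partial_h\cL_+$ by Eq.~(\ref{harnack}), and also by Eq.~(\ref{curie}) with $\sum_nw_n\le\pi/4T$. The result is
\be\label{slope}
\left|\frac{\lambda_J}{\bar\lambda}\right|\le\frac{\mu T_{c0}}{\lambda T_c}\min\left[\ln\frac{T_{c0}}{T_c},\ \frac{\pi^2\Gamma_N}{8T_c}\left(\sqrt C-C\right)\right].
\ee

The third bound concerns the shape of the field dependence, and holds for weak pair breaking in both models. Define the exchange shift $\Theta=(\Delta_+-\Delta_-)/2$, and let $\Delta_0=T_{c0}-T_c$ be the suppression in zero field. Then $\Theta=\frac\pi4\langle\gamma_+\sinh hy\rangle_0/D$ and $\Delta_0=\frac\pi4\langle\gamma_+\rangle_0$, so that
\[
|\Theta(h)-h\Theta'(0)|\le\Delta_0\max_{0\le u\le Yh}\left|u-\frac{\sinh u}{D}\right| .
\]
Put $b=Yh$, and note that $1\le D\le\cosh b$. The function $u-\sinh u/\cosh b$ increases on $[0,b]$, so the quantity inside the modulus is at most $b-\tanh b$. It is at least $b-\sinh b$. For $b\le1$ we have $\sinh b-b\le b-\tanh b$, because the difference vanishes at $b=0$ and increases while $\cosh b<(1+\sqrt5)/2$. Thus, for $Yh\le1$,
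\be\label{cubic}
|\Theta(h)-h\Theta'(0)|\le\Delta_0\left(Yh-\tanh Yh\right).
\ee

Equation (\ref{cubic}) contains no scattering parameters. It is additive, so it holds for any mixture of centers, with or without further spin-independent pair breaking. In particular $|\Theta'''(0)|\le2Y^3\Delta_0$, and a shift of the form $\Theta_\infty\tanh\kappa h$ requires
\be\label{kappa}
\kappa^3|\Theta_\infty|\le Y^3\Delta_0 .
\ee

Explicit rates, which also test the bounds, follow from perturbation theory for $S=1/2$. At low energy a potential at the site multiplies the S-matrix by $e^{-2i\delta_0}$ and replaces $J$ by $\tilde J=J\cos^2\delta_0$.\cite{kon68} Here $\tan\delta_0=\pi N_fu_0$ to leading order in $J$. We can therefore calculate at $u_0=0$, with the coupling $g=2N_f\tilde J$.

The polarized liquid changes the field on the spin to $(1-g/2)h$. The free spin has $\langle S_z^2\rangle=1/4$ and the transverse propagator $\tanh h/(2hT+i\omega_m)$, where $\omega_m=2\pi mT$. Through second order,
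\begin{align}
t_+(i\en)={}&\tfrac12\tilde J\tanh[(1-\tfrac g2)h]\nonumber\\
&-i\pi N_f\tilde J^2\Big[\tfrac14+T\sum_m\frac{\sgn(\en-\omega_m)\tanh h}{2hT+i\omega_m}\Big].
\end{align}
Pairing $m$ with $-m$, the sum becomes
\begin{align*}
T\sum_m\frac{\sgn(\en-\omega_m)}{2hT+i\omega_m}={}&\sum_{|m|\le n}\frac{h/2}{h^2+\pi^2m^2}\\
&+i\sum_{m>n}\frac{\pi m}{h^2+\pi^2m^2}.
\end{align*}
The last sum is the Kondo logarithm. We absorb its value at $n=h=0$ into $g$, which then denotes the running coupling at temperature $T$. Particle-hole symmetry at $u_0=0$ makes the $-$ S-matrix the complex conjugate of the $+$ one. Restoring $\delta_0$, we have $\cS_\pm=e^{-2i\delta_0}(1-\Psi_n\mp i\Phi_n)$, and
\begin{align}
\frac{\Gamma_\pm(\en)}{\Gamma_N}&=\sin^2\delta_0+\tfrac12\Psi_n\cos2\delta_0\pm\tfrac12\Phi_n\sin2\delta_0,\label{second}\\
\Psi_n&=\frac{\pi^2g^2}8\Big[3-\frac4\pi\tanh h\;{\rm Im}\,\psi_n\Big],\\
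\Phi_n&=\frac{\pi g}2\Big\{\tanh[(1-\tfrac g2)h]\nonumber\\
&\qquad\quad-g\tanh h\,[{\rm Re}\,\psi_n-\psi(1)]\Big\}.
\end{align}
Here $\psi_n=\psi(n+1+ih/\pi)$, and $\psi$ is the digamma function.

The first-order part of $\Phi_n$, inserted in Eq.~(\ref{lin}), gives the result of Sauls and Sharma,
\be\label{SS}
\lambda_J=-g_J\,\mu\,\frac{(1-\bar\sigma_0)^{3/2}}{\bar\sigma_0^{1/2}}\,\frac{2x_cS_2}{1-2x_cS_2}.
\ee
In their notation $g_J=\pi N_fJ$, $\bar\sigma_0=\sin^2\delta_0$, $x_c=\Gamma_N\bar\sigma_0/\pi T_c$ and $S_2=\sum_n(2n+1+x_c)^{-2}$. The term $\Psi_n$ is absent from Eq.~(\ref{old}). It is even in the field, and it falls by a factor of three as the spin flips freeze. This is the triplet counterpart of the effect found in Ref.~\onlinecite{kha05}.

When $\delta_0$ is as small as $g$, the even and odd terms are of the same order. To leading order Eq.~(\ref{dilute}) then becomes
\be\label{small}
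\Delta_\pm=\Delta_u+\Delta_m\left[1-\tfrac23f(h)\right]\pm\sqrt{\tfrac43\Delta_u\Delta_m}\,\tanh h .
\ee
Here $\Delta_u=\pi\Gamma_N\delta_0^2/4$ and $\Delta_m=3\pi^3\Gamma_Ng^2/64$ are the zero-field suppressions due to potential and exchange scattering. We have taken $g\delta_0>0$, which reduces the splitting. The function
\be
f(h)=\frac{16}{\pi^3}\tanh h\sum_{n\ge0}\frac{{\rm Im}\,\psi_n}{(2n+1)^2}
\ee
starts as $0.287h^2$ and tends to $1$ at high field.

These formulas show that the bounds are close to optimal. For $\Delta_u=\Delta_m$, Eq.~(\ref{small}) gives $\Theta=\Delta_0\tanh h/\sqrt3$. For $Y=1$ the low-field constants in Eqs.~(\ref{harnack}) and (\ref{cubic}) therefore cannot be lowered by more than a factor $\sqrt3$. At weak coupling $P=(1-g/2)\tanh[(1-g/2)h]$. Equation (\ref{curie}) is then an equality to leading order in $g$ for $\delta_0=\pi/4$, at both low and high field.

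We now turn to experiment, beginning with silica aerogel at $33.4$\,bar. The parameters of Ref.~\onlinecite{sau03} are $x_c\approx0.12$, $\bar\sigma_0=1/2$, $T_c/T_{c0}\approx0.85$ and $\lambda\approx4.1\,\mu$K/kG. They give $S_2=1.02$, and Eq.~(\ref{SS}) becomes $\lambda_J\approx-12.6\,g_J\,\mu$K/kG. Halving the splitting then requires $g_J\approx0.2$, or $g\approx0.06$.

The value $g_J=1.8\times10^{-4}$ quoted in the preprint of Ref.~\onlinecite{sau03} gives only $2\times10^{-3}\,\mu$K/kG, and appears to be too small by a factor $10^3$. The exchange needed is of order $0.1$\,K rather than $0.1$\,mK. Since $g\ln(E_f/T_c)\approx0.4$, first order in the bare coupling is not quantitatively reliable. Equation (\ref{slope}) does not depend on that expansion, and gives $|\lambda_J/\bar\lambda|\lesssim20(\sqrt C-C)$. If antiferromagnetic exchange halves the splitting, the Curie constant of the scattering spins must lie at least about $5\%$ below its free value.

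For the nematic sample at $15.4$\,bar, $T_{c0}=2.083$\,mK, $T_c=0.951\,T_{c0}$ and $h=0.039\,B/$kG.\cite{dmi26} The pair breaking is weak, with $\Delta_0=102\,\mu$K. We assume, as the published fits do, that a model of independent centers can be applied to this anisotropic medium. The high-field asymptote of the upper transition crosses $T_c$ at about $4$\,kG.\cite{dmi25} For $\bar\lambda=1$--$2\,\mu$K/kG the fitted amplitude is therefore $\Theta_\infty\approx4$--$8\,\mu$K.

With $\kappa=5.5$ and $Y=1$, Eq.~(\ref{kappa}) allows only $0.6\,\mu$K. The Weiss field of the solid does not remove the conflict. If the local field is $h+\theta P$, the chain rule and the bounds $|\Theta'|\le\Delta_0$, $|P'|\le1$ and $|P'''|\le2$ at $h=0$ raise the limit by at most $(1-\theta)^{-4}$. This factor is $2.5$ for a Curie-Weiss temperature of $0.4$\,mK.\cite{sau03} Thus the fitted function cannot be the exchange \emph{splitting} due to independent spin-1/2 centers, at any antiferromagnetic coupling. A ferromagnetic coupling renormalizes toward zero and is described by Eq.~(\ref{second}), whose odd part has $\kappa\approx1$.

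The fit, however, was made to the upper transition alone. That transition lies below the line $T_c+\lambda B$ by $\Delta_+(h)-\Delta_0$, which includes the even term. In Eq.~(\ref{small}) this term opposes the $\tanh h$ term and grows just as the latter begins to level off.

Its size can be estimated from the data. Coating the same sample with $^4$He raises $T_c$ to $0.980\,T_{c0}$,\cite{dmi26} so the solid layer accounts for about $60\,\mu$K of the suppression. As an example we divide this into $\Delta_m=55\,\mu$K and $\Delta_u=5\,\mu$K, and treat the remaining suppression as independent of field. Table~\ref{tab} shows the result. The offset stays within $10\%$ of $6.8\,\mu$K from $15$ to $31$\,kG, so the upper transition runs nearly parallel to the bulk line. It agrees with a curve of the fitted form to about $2\,\mu$K, or $10^{-3}T_{c0}$, over the measured range. Yet the only field scale in the calculation is the free-spin scale $h\sim1$.

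\begin{table}
\caption{Offset $\Delta_+(h)-\Delta_0$ of the upper transition, in $\mu$K, from Eq.~(\ref{small}) with $\Delta_m=55\,\mu$K and $\Delta_u=5\,\mu$K. The last row is a curve of the form fitted in Refs.~\onlinecite{dmi25} and \onlinecite{dmi26}, with an amplitude in the range inferred in the text.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
$h$&0.2&0.4&0.6&0.8&1.0&1.2\\
$B$ (kG)&5&10&15&21&26&31\\
$f(h)$&0.011&0.043&0.090&0.147&0.206&0.264\\
Offset&3.4&5.7&7.0&7.3&7.0&6.3\\
$6.5\tanh5.5h$&5.2&6.3&6.5&6.5&6.5&6.5\\
\end{tabular}
\end{ruledtabular}
\end{table}

This example is not a fit to the data points, and it does not rule out the correlation mechanism of Ref.~\onlinecite{mik25}. It shows that the early saturation of the upper transition does not by itself require collective effects. The lower transition can decide between the two explanations. In our example the $A_2$ line at $31$\,kG lies about $(10+16\,\bar r_\beta)\,\mu$K above the line expected without exchange, and its slope is reduced. The feature assigned to this transition in Ref.~\onlinecite{dmi25} has a slope close to the bulk value, which does not support the example. That feature, however, was seen only above $19$\,kG and was not found at $7.1$\,bar.\cite{dmi26}

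A measurement of both transitions, preferably in an isotropic aerogel with a small suppression of $T_c$, would separate the odd and even parts. For independent spin-1/2 centers with antiferromagnetic exchange, the odd part must obey Eqs.~(\ref{slope}) and (\ref{cubic}) whatever the coupling. A violation would be evidence that the solid \He\ scatters collectively. At weak coupling, and for $\bar\sigma_0<1/2$, the even part should appear as a rise of the mean of $T_c^\pm$, initially as $B^2$, that disappears when the solid is replaced by $^4$He.

\end{document}
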